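\documentclass[aps,reprint,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{\mathsf{T}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\hk}{\mathrm{hk}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{Activity-preserving decomposition of entropy production for general nonlinear dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a housekeeping/excess decomposition of entropy production for Markov jump processes and chemical reaction networks that needs no steady state and whose two parts obey integral fluctuation theorems. The excess part is the largest power of a conservative force that can tilt the fluxes without changing the dynamical activity. We prove that this is the only splitting of the force with these fluctuation theorems whose excess part is positive out of steady states and cannot grow under coarse graining. The new excess part never exceeds the Onsager-projective, Hessian, or information-geometric one, and it can be smaller than all of them by an arbitrarily large factor. It nevertheless obeys the far-from-equilibrium uncertainty relation and the $L^1$-Wasserstein speed limit known for the information-geometric excess, which are thereby tightened by an unbounded factor. The decomposition also admits a cyclic formula and a gradient-flow form, and it yields a sharp variance-based uncertainty relation.
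\end{abstract}

\maketitle

\section{Introduction}

A driven system produces entropy both to keep cyclic currents running and to change its state. A housekeeping/excess decomposition of the entropy production rate (EPR) separates these costs, so that bounds on a change of state are not spoiled by the cost of the driving~\cite{OP}. The decomposition of Hatano and Sasa (HS) does this by referring to a steady state~\cite{HS}. Each of its parts obeys an integral fluctuation theorem and is therefore a second law in its own right~\cite{HS,SS,EVdB}. For a nonlinear reaction network, however, it requires either a complex balanced steady state~\cite{RE,GQ} or the quasipotential, a global object that is constant along a limit cycle~\cite{FE}.

Yoshimura, Kolchinsky, Dechant, and Ito removed the reference to a steady state~\cite{YKDI}. Their Onsager-projective decomposition extends that of Maes and Neto\v{c}n\'y (MN)~\cite{MN,DSI} to general nonlinear dynamics, and it refines thermodynamic uncertainty relations (TURs) and speed limits. Decompositions based on Hessian geometry~\cite{Kob} and information geometry (IG)~\cite{IG1,IG2} followed. The IG excess EPR lies below the Onsager one and obeys a TUR and a speed limit that can be tight far from equilibrium~\cite{IG1,IG2,NYI}, so it is the benchmark for this paper. Recent work has also unified the HS and MN approaches through $f$-divergences~\cite{NSS}, and has modified the cost function so that conservative forces become optimal~\cite{DvdM}.

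These steady-state-free decompositions have three shortcomings. Their splittings of the force lose the fluctuation theorems of the HS decomposition. They depend on a choice of geometry. Finally, even the IG excess EPR can exceed its lower bounds by an arbitrarily large factor, and we show that no decomposition that is convex in the fluxes can reduce it.

In this paper, we address the three points with one definition. We maximize the power of a conservative force under the constraint that tilting the fluxes by this force leaves the dynamical activity unchanged. Both resulting parts obey fluctuation theorems, and two further natural requirements make the decomposition unique. Its excess EPR lies above every excess EPR of the HS type and below every convex one. It still obeys the TUR and the speed limit of Refs.~\cite{IG1,IG2}, and the gain over the IG decomposition is unbounded. The cyclic formula and the gradient flow of Ref.~\cite{YKDI} have counterparts here. The quadratic TUR of Ref.~\cite{YKDI} needs a correction, which we determine sharply.

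Several ingredients come from earlier work. The constraint is the generalized orthogonality of Refs.~\cite{KJZ,RZ}. Kobayashi \textit{et al.}\ observed that it gives infinitely many nonnegative splittings of the EPR~\cite{Kob}. The nonzero root of a cumulant generating function is known as an effective affinity~\cite{BEG}, and Raghu and Neri used it to bound steady-state dissipation~\cite{RN}. Minimizing a large-deviation action over time parametrizations is the idea of the geometric action~\cite{FW,HVE}. Our contribution is the decomposition selected by the maximization, its uniqueness, its position among the other decompositions, and the bounds it obeys.

Section~\ref{sec:formalism} fixes the setting. Section~\ref{sec:decomp} states and proves the main result. We derive TURs in Sec.~\ref{sec:tur}, and the speed limit and a bound on the quasipotential in Sec.~\ref{sec:speed}. Section~\ref{sec:examples} treats two examples analytically. Technical steps are collected in the appendixes.

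\section{General formalism}
\label{sec:formalism}

\subsection{Dynamics and thermodynamics}

We work in the setting of Ref.~\cite{YKDI}. A vector $x\in\mathbb{R}^S_{>0}$ of probabilities or concentrations changes through $E$ reversible transitions or reactions, called edges. The two directions of edge $e$ are labeled by $\rho=\pm e$. Their fluxes $\K_\rho(x,t)$ are positive and continuous but otherwise arbitrary. With the currents $J_e=\K_e-\K_{-e}$, the equation of motion is
\begin{equation}
\frac{dx}{dt}=\St J=:v. \label{eq:eom}
\end{equation}
The integer matrix $\St$ is the incidence matrix of a Markov jump process or the stoichiometric matrix of a reaction network.

We extend every $f\in\mathbb{R}^E$ by $f_{-e}=-f_e$, so that $J^\T f=\sum_\rho\K_\rho f_\rho$. We call $J^\T f$ the power of $f$, and we call $f$ conservative if $f\in\im\St^\T$. Under local detailed balance, the thermodynamic force and the EPR are
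\begin{equation}
F_e=\ln\frac{\K_e}{\K_{-e}},\qquad \sigma=J^\T F.
\end{equation}
The dynamical activity is $A=\sum_\rho\K_\rho$. A capital $\Sigma$ denotes the integral of the corresponding $\sigma$ over $[0,\tau]$.

The central object is the strictly convex function
\begin{equation}
H(f):=\sum_\rho\K_\rho\,(e^{-f_\rho}-1), \label{eq:H}
\end{equation}
which is the change of the activity under the tilt $\K_\rho\to\K_\rho e^{-f_\rho}$. As a function of $\phi$, $H(-\St^\T\phi)$ is the Hamiltonian of dynamical large deviations~\cite{FW,FE}. We use two identities repeatedly:
\begin{gather}
H(F-f)=H(f), \label{eq:sym}\\
J^\T f+H(f)=D(\K\|\K e^{-f})\ge0. \label{eq:kl}
\end{gather}
The first follows from $\K_\rho e^{-F_\rho}=\K_{-\rho}$ on relabeling $\rho\to-\rho$. In the second, $D(\K\|\K')=\sum_\rho[\K_\rho\ln(\K_\rho/\K'_\rho)-\K_\rho+\K'_\rho]$ is the generalized Kullback--Leibler divergence, so equality holds only for $f=0$.

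\subsection{Previous decompositions}

Let $L$ be the diagonal matrix of the edgewise Onsager coefficients $\ell_e=J_e/F_e$. The Onsager~\cite{YKDI} and IG~\cite{IG1,IG2} excess EPRs can be written as
\begin{align}
\sigma^\ex_{\rm Ons}&=\max_{f\in\im\St^\T}\,[2J^\T f-f^\T Lf], \label{eq:ons}\\
\sigma^\ex_{\rm IG}&=\max_{f\in\im\St^\T}\,[J^\T f-H(f)]. \label{eq:ig}
\end{align}
The Hessian excess EPR $\sigma^\ex_{\rm Hess}$ is recalled in Appendix~\ref{app:compare}. For mass action kinetics with a complex balanced steady state $x^{\rm st}$, which includes every irreducible Markov jump process, the HS excess EPR is
\begin{equation}
\sigma^\ex_{\rm HS}=-v^\T\ln(x/x^{\rm st}).
\end{equation}

\section{Activity-preserving decomposition of EPR}
\label{sec:decomp}

We now present the main result. Define the excess force by the convex program
\begin{equation}
G:=\argmax_{f\in\im\St^\T,\;H(f)\le0}J^\T f, \label{eq:def}
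\end{equation}
and the excess and housekeeping EPRs by
\begin{equation}
\sigma^\ex:=J^\T G,\qquad \sigma^\hk:=J^\T(F-G). \label{eq:decomp}
\end{equation}
Only the instantaneous fluxes enter, so the definition covers multistable, oscillating, chaotic, and externally driven systems.

Appendix~\ref{app:exist} shows that $G$ exists, is unique, depends continuously on the fluxes, and saturates the constraint. Together with Eq.~\eqref{eq:sym}, this gives
\begin{equation}
H(G)=H(F-G)=0. \label{eq:zero}
\end{equation}
Neither component of the force changes the activity, and we therefore call Eq.~\eqref{eq:decomp} \textit{the activity-preserving decomposition}.

We introduce the dual fluxes and currents
\begin{equation}
\K^\dagger_\rho:=\K_\rho e^{-(F-G)_\rho}=\K_{-\rho}e^{G_\rho},\quad
J^\dagger_e:=\K^\dagger_e-\K^\dagger_{-e}.
\end{equation}
Since $J^\dagger=\nabla H(G)$, the optimality condition of Eq.~\eqref{eq:def} is
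\begin{equation}
s\,\St J^\dagger=v \label{eq:kkt}
\end{equation}
with a multiplier $s>0$. We set $s=1$ when $v=0$. The dual dynamics thus moves in the same direction as the original one, at $1/s$ times its speed.

Equations~\eqref{eq:kl} and \eqref{eq:zero} turn both parts into divergences,
\begin{equation}
\sigma^\ex=D(\K\|\K e^{-G})\ge0,\quad
\sigma^\hk=D(\K\|\K^\dagger)\ge0. \label{eq:nonneg}
\end{equation}
The excess EPR vanishes if and only if $v=0$ (Appendix~\ref{app:exist}). The housekeeping EPR vanishes if and only if $F$ is conservative. Indeed, $\sigma^\hk=0$ forces $F=G$. Conversely, a conservative $F$ is feasible in Eq.~\eqref{eq:def} because $H(F)=H(0)=0$, and then $\sigma^\ex\ge\sigma$.

Table~\ref{tab:summary} lists the properties established below.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|}
\hline
Fluctuation theorems & Eq.~\eqref{eq:ft}\\\hline
Variational formula & Eq.~\eqref{eq:affinity}\\\hline
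Uniqueness & Sec.~\ref{sec:unique}\\\hline
Hierarchy of excess EPRs & Eq.~\eqref{eq:hierarchy}\\\hline
Minimum action & Eq.~\eqref{eq:action}\\\hline
Cyclic decomposition & Eq.~\eqref{eq:cyclic}\\\hline
Gradient flow & Eq.~\eqref{eq:gradient}\\\hline
TURs & Eqs.~\eqref{eq:tur1}, \eqref{eq:tur2}, \eqref{eq:turfinite}\\\hline
Speed limit & Eq.~\eqref{eq:speed}\\\hline
Unbounded gain & Eqs.~\eqref{eq:gap1}, \eqref{eq:gap2}\\\hline
\end{tabular}
\caption{Properties of the activity-preserving decomposition.}
\label{tab:summary}
\end{table}

\subsection{Fluctuation theorems}
\label{sec:ft}

Consider the stochastic process that underlies Eq.~\eqref{eq:eom} at system size $V$. Reaction $\rho=\pm e$ fires at rate $V\K_\rho(x,t)$ and shifts $x$ by $\pm1/V$ times the $e$th column of $\St$. Here $V$ is the volume of a reactor or the number of independent copies of a Markov jump process. The process starts in a finite set $\Omega$ of states on which all rates are positive. Let $T$ be any stopping time that exceeds neither $\tau$ nor the time of first exit from $\Omega$.

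For a trajectory with jumps $\rho_k$ at times $t_k$ and a continuous field $f(x,t)$, define the current observable
\begin{equation}
\hat\Sigma_T[f]:=\sum_{t_k\le T}f_{\rho_k}\bigl(x(t_k^-),t_k\bigr).
\end{equation}
Then $\hat\Sigma^\ex_T:=\hat\Sigma_T[G]$ and $\hat\Sigma^\hk_T:=\hat\Sigma_T[F-G]$ add up to $\hat\Sigma_T[F]$ on every trajectory. Their means are $V\langle\int_0^T\sigma^\ex dt\rangle$ and $V\langle\int_0^T\sigma^\hk dt\rangle$. For every $V$ and $T$, they satisfy
\begin{equation}
\bigl\langle e^{-\hat\Sigma^\ex_T}\bigr\rangle
=\bigl\langle e^{-\hat\Sigma^\hk_T}\bigr\rangle=1. \label{eq:ft}
\end{equation}

To prove this, compare the process with the one whose rates are $V\K_\rho e^{-f_\rho}$. All rates are bounded up to time $T$. The likelihood ratio of the tilted process to the original one is~\cite{Bremaud}
\begin{equation}
\exp\Bigl(-\hat\Sigma_T[f]-V\int_0^T H(f)\,dt\Bigr), \label{eq:girsanov}
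\end{equation}
where the first term comes from the jumps and the second from the escape rates. A likelihood ratio has mean one. For $f=G$ and $f=F-G$, the second term vanishes by Eq.~\eqref{eq:zero}, which proves Eq.~\eqref{eq:ft}.

As in Ref.~\cite{NRJ}, stopping at a first-passage time shows that each part falls to $-z<0$ with probability at most $e^{-z}$.

The converse also holds. The derivative of $\langle e^{-\hat\Sigma_t[f]}\rangle$ at the initial time is $VH(f)$. A fluctuation theorem for either $f$ or $F-f$, valid for all initial states and times, therefore requires $H(f)=0$. Hence \textit{$\sigma^\ex$ is the largest power of a conservative force that is compatible with the fluctuation theorems}.

We note that the forces are evaluated just before each jump. For smooth kinetics, $F_\rho$ differs by $O(1/V)$ from the log ratio in which the reverse rate is taken at the arrival state. Thus $\hat\Sigma_T[F]$ is the macroscopic form of the stochastic entropy production. For a Markov jump process, Eq.~\eqref{eq:ft} concerns the empirical distribution of many copies, not a single copy.

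\subsection{Variational formula and uniqueness}
\label{sec:unique}

Let $\psi\in\mathbb{R}^S$ be an observable whose rate of change $v_\psi:=\psi^\T v$ is nonzero. The function $\lambda\mapsto H(\lambda\St^\T\psi)$ is strictly convex and diverges as $\lambda\to\pm\infty$. It vanishes at the origin with slope $-v_\psi$. It therefore has exactly one other root $\lambda_\psi$, which is simple and has the sign of $v_\psi$. This root is the instantaneous analog of the effective affinity~\cite{BEG,RN}.

The force $\lambda\St^\T\psi$ is feasible in Eq.~\eqref{eq:def} exactly when $\lambda$ lies between $0$ and $\lambda_\psi$, and its power is $\lambda v_\psi$. For $v\ne0$, we obtain
\begin{equation}
\sigma^\ex=\max_{\psi:\,v_\psi\ne0}\lambda_\psi v_\psi. \label{eq:affinity}
\end{equation}

This formula leads to a uniqueness theorem. Suppose that a rule assigns to every pair $(\St,\K)$ a conservative force $G'$, with excess EPR $\sigma'=J^\T G'$. We impose three requirements.
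\begin{enumerate}
\item[(i)] The fluctuation theorems hold, that is, $H(G')=0$.
\item[(ii)] $\sigma'>0$ whenever $v\ne0$.
\item[(iii)] Observing only the combinations $\Pi x$ cannot increase the excess EPR: $\sigma'(\Pi\St,\K)\le\sigma'(\St,\K)$ for every integer matrix $\Pi$.
\end{enumerate}
\textit{The rule $G'=G$ satisfies (i)--(iii), and no other rule does.}

We have already seen that $G$ satisfies (i) and (ii). It satisfies (iii) because $\im(\Pi\St)^\T\subset\im\St^\T$.

Now take any rule with the three properties. By (i), $G'$ is feasible in Eq.~\eqref{eq:def}. If $v=0$, the only feasible force is $0=G$. If $v\ne0$, choose an integer vector $\psi$ with $v_\psi\ne0$ and set $\Pi=\psi^\T$. The conservative forces of the coarse-grained network are $\lambda\St^\T\psi$. For this network, (i) leaves only $\lambda=0$ and $\lambda=\lambda_\psi$, and (ii) excludes the former. Then (iii) gives
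\begin{equation}
\sigma'(\St,\K)\ge\lambda_\psi v_\psi .
\end{equation}
The right-hand side is invariant under rescaling of $\psi$. It is also continuous in $\psi$, because the root is simple. The inequality therefore extends to all real $\psi$ with $v_\psi\neq0$, and Eq.~\eqref{eq:affinity} gives $\sigma'\ge\sigma^\ex$. Thus $G'$ is a maximizer in Eq.~\eqref{eq:def}, so $G'=G$.

The Onsager-projective decomposition satisfies (ii) and (iii), while the HS decomposition satisfies (i) where it is defined. Equation~\eqref{eq:def} is the only way to combine these properties.

Equation~\eqref{eq:affinity} also identifies the diffusive case. For an overdamped Langevin system with density $P$ and diffusion matrix $\mathsf{D}$, the counterpart of $H(\St^\T\psi)$ is the quadratic functional $-v_\psi+\int P\,\nabla\psi^\T\mathsf{D}\nabla\psi$. Then $\lambda_\psi v_\psi=v_\psi^2/\int P\,\nabla\psi^\T\mathsf{D}\nabla\psi$, whose supremum is the MN excess EPR~\cite{DSI}.

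\subsection{Comparison with previous decompositions}
\label{sec:compare}

The excess EPRs are ordered as
\begin{equation}
\sigma^\ex_{\rm HS}\le\sigma^\ex\le\sigma^\ex_{\rm IG}
\le\min\{\sigma^\ex_{\rm Ons},\sigma^\ex_{\rm Hess}\}, \label{eq:hierarchy}
\end{equation}
where the first inequality applies when the HS decomposition is defined. Moreover, $\sigma^\ex=\sigma^\ex_{\rm IG}$ if and only if $s=1$.

The first inequality holds because the HS force satisfies $H=0$ (Appendix~\ref{app:compare}). For the second, the concave objective in Eq.~\eqref{eq:ig} takes the value $\sigma^\ex$ at $f=G$. Its gradient there is $J-J^\dagger$. Hence $G$ is the maximizer if and only if $\St(J-J^\dagger)=(1-1/s)v$ vanishes. The inequality $\sigma^\ex_{\rm IG}\le\sigma^\ex_{\rm Ons}$ is known~\cite{IG1,NYI}, and the Hessian case is proved in Appendix~\ref{app:compare}.

The gain over the IG decomposition cannot be obtained from another convex geometry. Let $\mathcal{E}(\K)$ be any convex function of the fluxes such that $\mathcal{E}\le\sigma$, with equality whenever $F$ is conservative. Appendix~\ref{app:compare} shows that
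\begin{equation}
\mathcal{E}\ge\sigma^\ex_{\rm IG}. \label{eq:barrier}
\end{equation}

The gain is also tied to the fluctuation theorems. The Onsager excess EPR equals the power of its optimal force, and so does the IG excess EPR if its optimal force has $H=0$. Consequently, whenever either of them exceeds $\sigma^\ex$, its optimal force violates requirement (i).

Both $\sigma^\ex$ and $\sigma^\ex_{\rm IG}$ are unchanged when edges with the same stoichiometry are merged. They therefore coincide if the merged network has no cycle, as in the two-level system and the Brusselator of Ref.~\cite{YKDI}. They already differ on a ring of three states (Sec.~\ref{sec:ring}).

\subsection{Minimum action}

Let $\mathcal{L}(x,w):=\sup_\phi[\phi^\T w-H(-\St^\T\phi)]$ be the Lagrangian whose time integral governs the large deviations of the path of $x$~\cite{FW}. For any $r>0$,
\begin{equation}
r\,\mathcal{L}(x,-v/r)=\max_{f\in\im\St^\T}[J^\T f-rH(f)]\ge\sigma^\ex, \label{eq:dual}
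\end{equation}
as we see by inserting $f=G$. For $r=s$, Eq.~\eqref{eq:kkt} shows that $G$ is the maximizer, so equality holds. Along a nonstationary solution of autonomous kinetics, we thus have
\begin{equation}
\Sigma^\ex=\min_{r(\cdot)>0}\int_0^\tau dt\;r(t)\,
\mathcal{L}\bigl(x(t),-v(t)/r(t)\bigr). \label{eq:action}
\end{equation}

The integral is the action of the path that runs backward along the solution and spends time $r\,dt$ on the piece that originally took $dt$. The IG excess corresponds to $r=1$, that is, to a fluctuation that undoes the evolution at exactly the original speed. In contrast, $\Sigma^\ex$ is the cost of undoing it at any speed, which is the geometric action~\cite{HVE} of the reversed curve. The difference $\Sigma^\ex_{\rm IG}-\Sigma^\ex$ is purely a cost of timing.

\subsection{Cyclic decomposition and gradient flow}

By Eq.~\eqref{eq:kkt}, the current $J-sJ^\dagger$ lies in $\ker\St$, so it is cyclic. Because $\K^\dagger$ and $\K$ have the same activity,
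\begin{equation}
\sigma^\dagger:=D(\K^\dagger\|\K)=-(J^\dagger)^\T(F-G).
\end{equation}
A cyclic current is orthogonal to $G$, and hence $(J-sJ^\dagger)^\T F=\sigma^\hk+s\sigma^\dagger$. We normalize this current as
\begin{equation}
J^{\rm cyc}:=\frac{\sigma^\hk}{\sigma^\hk+s\sigma^\dagger}\,(J-sJ^\dagger),
\end{equation}
with $J^{\rm cyc}=0$ for conservative $F$. Expand $J^{\rm cyc}=\sum_\mu\mathcal{J}_\mu C_\mu$ in a cycle basis $\{C_\mu\}$ of $\ker\St$, and let $\mathcal{F}_\mu=C_\mu^\T F$ be the cycle affinities. Then
\begin{equation}
\sigma^\hk=\sum_\mu\mathcal{J}_\mu\mathcal{F}_\mu. \label{eq:cyclic}
\end{equation}
The remainder $J-J^{\rm cyc}$ is a convex combination of $J$ and $sJ^\dagger$ that generates $v$ and is orthogonal to $F-G$. In a steady state, $J^\dagger=-J$ and $J^{\rm cyc}=J$, so Eq.~\eqref{eq:cyclic} becomes Schnakenberg's formula~\cite{Sch}.

Equation~\eqref{eq:kkt} also gives $v=\frac{s}{1+s}\St(J+J^\dagger)$. Since $J_e+J^\dagger_e=\K_e(1-e^{-G_e})+\K_{-e}(e^{G_e}-1)$, we have $v=\St MG$, where $M$ is diagonal with the positive entries
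\begin{equation}
m_e=\frac{s}{1+s}\int_0^1du\,\bigl(\K_ee^{-uG_e}+\K_{-e}e^{uG_e}\bigr).
\end{equation}
Write $G=-\St^\T\phi$ and, following Ref.~\cite{YKDI}, define the pseudo-canonical distribution $x^{\rm pcan}_\alpha=x_\alpha e^{-\phi_\alpha}$. Then
\begin{equation}
\frac{dx}{dt}=-\St M\St^\T\nabla D(x\|x^{\rm pcan}),\quad
\sigma^\ex=G^\T MG, \label{eq:gradient}
\end{equation}
where $\nabla$ acts on the first argument. For conservative $F$, we have $G=F$, $s=1$, and $M=L$.

\section{Thermodynamic uncertainty relations}
\label{sec:tur}

\subsection{Short-time TURs}

A smaller excess EPR is useful only if it still bounds the dynamics. Let $y=\St^\T\psi\neq0$ be the increments of an observable, scaled so that $|y_e|\le1$. We measure its fluctuations by
\begin{equation}
A_\psi:=\sum_\rho\K_\rho|y_\rho|,\qquad D_\psi:=\sum_\rho\K_\rho y_\rho^2,
\end{equation}
which satisfy $D_\psi\le A_\psi\le A$. The bounds below are trivial for $v_\psi=0$, and in their proofs we choose the sign of $\psi$ so that $v_\psi>0$.

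The first TUR is
\begin{equation}
\sigma^\ex\ge2v_\psi\artanh\frac{v_\psi}{A_\psi}. \label{eq:tur1}
\end{equation}
Kolchinsky \textit{et al.}\ proved it with $\sigma^\ex_{\rm IG}$ on the left~\cite{IG1}. Equation~\eqref{eq:tur1} is strictly stronger whenever $s\ne1$.

For the proof, let $A_\pm=(A_\psi\pm v_\psi)/2>0$ be the contributions of the positive and negative increments to $A_\psi$. Convexity of the exponential on $[0,1]$ and on $[-1,0]$ gives
\begin{equation}
H(\lambda y)\le A_+(e^{-\lambda}-1)+A_-(e^{\lambda}-1).
\end{equation}
The right-hand side vanishes at $\lambda=\ln(A_+/A_-)=2\artanh(v_\psi/A_\psi)$. The force $\lambda y$ is therefore feasible in Eq.~\eqref{eq:def}, and its power is the claimed bound.

The second TUR uses the short-time variance. For $z>0$, let $\Lambda(z)$ be the positive root of $e^\lambda-1-\lambda=z\lambda$, and let $\Lambda(0)=0$. Then
\begin{equation}
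\sigma^\ex\ge|v_\psi|\,\Lambda\!\left(\frac{|v_\psi|}{D_\psi}\right)
\ge\frac{2v_\psi^2}{D_\psi+\frac23|v_\psi|}. \label{eq:tur2}
\end{equation}

The proof uses the estimates behind the Bennett and Bernstein inequalities~\cite{Bennett}. For $\lambda\ge0$, the power series and $|y_\rho|\le1$ give
\begin{equation}
H(\lambda y)\le-\lambda v_\psi+D_\psi(e^\lambda-1-\lambda).
\end{equation}
Hence $\lambda y$ is feasible for $\lambda=\Lambda(v_\psi/D_\psi)$, which is the first inequality. The second follows from $e^\lambda-1-\lambda\le\lambda^2/(2-2\lambda/3)$ for $0\le\lambda<3$, which implies $\Lambda(z)\ge2z/(1+2z/3)$.

For $|v_\psi|\ll D_\psi$, Eq.~\eqref{eq:tur2} approaches the bound $2v_\psi^2/D_\psi$ that Ref.~\cite{YKDI} proved for $\sigma^\ex_{\rm Ons}$. We show in Sec.~\ref{sec:ring} that $\Lambda(z)$ cannot be increased at any $z>0$. By the maximality found in Sec.~\ref{sec:ft}, no decomposition satisfying requirement (i) can obey a better bound of this form.

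\subsection{Finite-time TUR}

For the stochastic process of Sec.~\ref{sec:ft}, let $Y=\sum_{t_k\le T}y_{\rho_k}$ be the total change of the extensive observable $V\psi^\T x$, and let $Q=\sum_{t_k\le T}y_{\rho_k}^2$. For arbitrary kinetics, system size, and admissible stopping time,
\begin{equation}
\langle\hat\Sigma^\ex_T\rangle\ge
\frac{2\langle Y\rangle^2}{\langle Q\rangle+\frac23|\langle Y\rangle|}. \label{eq:turfinite}
\end{equation}
To see this, put $Z=V\langle\int_0^T|v_\psi|dt\rangle$ and note that $\langle Q\rangle=V\langle\int_0^TD_\psi dt\rangle$. Equation~\eqref{eq:tur2} and the Cauchy--Schwarz inequality give $\langle\hat\Sigma^\ex_T\rangle\ge2Z^2/(\langle Q\rangle+2Z/3)$. This expression increases with $Z$, and $Z\ge|\langle Y\rangle|$. Unlike the finite-time TURs for Markov jump processes in Ref.~\cite{YKDI}, Eq.~\eqref{eq:turfinite} involves the squared increments instead of the variance of $Y$.

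\section{Speed limit and quasipotential}
\label{sec:speed}

\subsection{Wasserstein speed limit}

The $L^1$-Wasserstein distance on the network and the associated speed are~\cite{Dechant,VS,IG2}
\begin{align}
\mathcal{W}_1(x,x')&=\max_{\|\St^\T\psi\|_\infty\le1}\psi^\T(x'-x),\\
\dot l&=\max_{\|\St^\T\psi\|_\infty\le1}v_\psi .
\end{align}
The path length $l=\int_0^\tau\dot l\,dt$ is at least $\mathcal{W}_1(x(0),x(\tau))$. Applying Eq.~\eqref{eq:tur1} to the maximizing observable and using $A_\psi\le A$, we find
\begin{equation}
\sigma^\ex\ge2\dot l\,\artanh(\dot l/A). \label{eq:speedrate}
\end{equation}
The function $z\artanh z$ is convex. Jensen's inequality with the weight $A\,dt$ therefore gives $\Sigma^\ex\ge2l\artanh[l/(\tau\bar A)]$, where $\bar A$ is the time-averaged activity. For $l>0$, this is the speed limit
\begin{equation}
\tau\ge\frac{l}{\bar A}\coth\frac{\Sigma^\ex}{2l}
\ge\frac{l}{\bar A}\coth\frac{\Sigma^\ex_{\rm IG}}{2l}. \label{eq:speed}
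\end{equation}
The last expression is the bound of Refs.~\cite{IG1,IG2}. The second inequality is strict unless $s=1$ at almost all times. The kinetics may depend explicitly on time.

\subsection{Bound on the quasipotential}

For autonomous kinetics, the quasipotential $U(x)$ governs stationary fluctuations and escape rates. It solves $H(-\St^\T\nabla U)=0$ wherever it is differentiable~\cite{FW,FE}. If $U$ is differentiable along a solution of Eq.~\eqref{eq:eom}, the force $-\St^\T\nabla U$ is feasible and has power $-dU/dt$. Hence
\begin{equation}
U(x(0))-U(x(\tau))\le\Sigma^\ex. \label{eq:quasi}
\end{equation}
This sharpens the emergent second law of Freitas and Esposito~\cite{FrE}, in which the total entropy production appears on the right.

For one species with arbitrary stoichiometry, Eq.~\eqref{eq:quasi} is an equality as long as $U'\ne0$ along the path. The reason is that $H$ then has only one nonzero conservative root, so $G=-\St^\T U'$.

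\section{Examples}
\label{sec:examples}

The first example is a Markov jump process that establishes the size of the gain and the sharpness of Eq.~\eqref{eq:tur2}. The second is a reaction network in which the gain persists over a finite time.

\subsection{Ring with a defect}
\label{sec:ring}

Consider a ring of $n+1$ states. On $n$ edges, the clockwise and counterclockwise fluxes are $2$ and $1$. On the remaining edge, the defect, they are $a$ and $b$. Such fluxes are realized by a uniform distribution and rates proportional to them.

A conservative force that equals $\lambda$ on the defect sums to $-\lambda$ on the other edges, so its power is $u\lambda$ with $u=a-b-1$. By convexity, $H$ is smallest when the other edges share $-\lambda$ equally. It then equals
\begin{align}
h(\lambda)={}&a(e^{-\lambda}-1)+b(e^\lambda-1)\notag\\
&+n\bigl(2e^{\lambda/n}+e^{-\lambda/n}-3\bigr).
\end{align}
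Thus
\begin{equation}
\sigma^\ex=\max_{h(\lambda)\le0}u\lambda,\qquad
\sigma^\ex_{\rm IG}=\max_\lambda[u\lambda-h(\lambda)].
\end{equation}
For the TURs, we use the observable with increment $1$ on the defect and $-1/n$ elsewhere. It has $v_\psi=u$, $A_\psi=a+b+3$, and $D_\psi=a+b+3/n$.

For three states with $a=8$ and $b=1$, the nonzero root of $h$ is $2\ln2$. We obtain $\sigma^\ex=12\ln2$, compared with $\sigma^\ex_{\rm Ons}=(216/17)\ln2$ and $\sigma=23\ln2$. Here $s=u/h'(2\ln2)=12/11$, so $\sigma^\ex<\sigma^\ex_{\rm IG}$.

Next, take a fast defect, with $b=e^{-\sqrt n}$, $a=5+b$, and $n\ge4$. Appendix~\ref{app:ring} shows that
\begin{equation}
\sigma^\ex<20,\qquad \sigma^\ex_{\rm IG}>3\sqrt n. \label{eq:gap1}
\end{equation}
The right-hand side of Eq.~\eqref{eq:tur1} is $8\artanh[2/(4+b)]$, which lies between $4$ and $4.4$. The TUR thus captures more than one fifth of $\sigma^\ex$ for every $n$. The fraction it captures of the IG, Onsager, or Hessian excess EPR tends to zero.

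The Wasserstein speed limit gains an unbounded factor as well. Attach one more state to this ring by an edge with fluxes $(N^2\pm N)/2$, where $N\ge2$. Then $\sigma^\ex<26$ and $\sigma^\ex_{\rm IG}>3\sqrt n$, while the right-hand side of Eq.~\eqref{eq:speedrate} tends to $2$ as $N\to\infty$ (Appendix~\ref{app:ring}).

Finally, take a slow defect. Fix $0<a<1$, and let $b\to0$ and $n\to\infty$. Then $h$ converges locally uniformly to $a(e^{-\lambda}-1)+\lambda$. This function changes sign at its nonzero root $-\Lambda(z)$, where $z=(1-a)/a$, so the root of $h$ converges to that value. Therefore
\begin{equation}
\sigma^\ex\to(1-a)\Lambda(z),\quad |v_\psi|\to1-a,\quad D_\psi\to a.
\end{equation}
The first inequality in Eq.~\eqref{eq:tur2} is thus asymptotically saturated for every $z>0$.

In the same limit, $\sigma^\ex_{\rm IG}$ is at most $2\ln(2/a)$ (Appendix~\ref{app:ring}), whereas $v_\psi^2/D_\psi\to(1-a)^2/a$. Taking $a$ small shows that neither $\sigma^\ex$ nor $\sigma^\ex_{\rm IG}$ obeys a purely quadratic TUR with any positive constant.

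\subsection{Production in bursts}

Consider a species that is produced $n$ molecules at a time and degraded one by one,
\begin{equation}
\emptyset\rightleftharpoons nX,\qquad X\rightleftharpoons\emptyset.
\end{equation}
We take the mass action fluxes $\K_1=1$, $\K_{-1}=\epsilon x^n$, $\K_2=x$, and $\K_{-2}=\epsilon$, and follow the relaxation from $x=n/8$ to $x=n/4$. For fixed $n$ and $\epsilon\to0$, the velocity is $v=n-x+O(\epsilon)>0$ and the duration tends to $\ln(7/6)$.

The conservative forces are $(n\lambda,-\lambda)$, with power $\lambda v$. For $\lambda>0$, we have $H>x\lambda-1-\epsilon$. A feasible $\lambda$ is therefore below $(1+\epsilon)/x$, and $\sigma^\ex<(1+\epsilon)v/x$. On the other hand, inserting $\lambda=1$ in Eq.~\eqref{eq:ig} gives $\sigma^\ex_{\rm IG}\ge n-ex+O(\epsilon)$. Since $(1-e/4)\ln(7/6)>0.04$, integration yields, for sufficiently small $\epsilon$,
\begin{equation}
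\Sigma^\ex<(1+\epsilon)\ln2,\qquad \Sigma^\ex_{\rm IG}>0.04\,n. \label{eq:gap2}
\end{equation}
Here $\Sigma^\ex$ is exactly the drop of the quasipotential. The three previous steady-state-free decompositions overestimate this drop by a factor that grows at least linearly with the burst size.

\section{Discussion}

We have shown that a decomposition can dispense with steady states and still keep a fluctuation theorem for each part. Positivity and monotonicity under coarse graining then fix it uniquely. The resulting excess EPR is the largest one allowed by the fluctuation theorems, yet it lies below all convex excess EPRs. It tightens the TUR and the speed limit of the IG decomposition, in some cases by an unbounded factor.

The improvement has limits. There is no gain over the IG decomposition for diffusions, or when merging parallel edges removes all cycles. Our examples with a large gain involve large cycle affinities. The quadratic excess TUR of Ref.~\cite{YKDI} is replaced by Eq.~\eqref{eq:tur2}. The $L^2$ speed limit of that work cannot hold for any smaller excess EPR, because $\sigma^\ex_{\rm Ons}$ is exactly the squared speed in its metric. Known lower bounds on the Onsager housekeeping EPR remain valid for $\sigma^\hk$, but they become looser.

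The excess EPR is also superadditive. For two independent nonstationary networks, the pair of their excess forces is feasible for the joint system, and by Eq.~\eqref{eq:kkt} it is optimal only if their multipliers $s$ agree. The uniqueness theorem shows that this is unavoidable under requirements (i)--(iii). When independent subsystems are known, the decomposition can be applied to each of them separately.

It remains open whether a similar construction works for systems with odd variables, where the symmetry~\eqref{eq:sym} changes, and for open quantum systems.

\appendix

\section{Existence, uniqueness, and continuity of the excess force}
\label{app:exist}

The condition $H(f)\le0$ implies $\K_\rho e^{-f_\rho}\le A$ for both directions of every edge. Hence
\begin{equation}
|f_e|\le\ln\bigl(A/\min_\rho\K_\rho\bigr). \label{eq:bounded}
\end{equation}
The feasible set of Eq.~\eqref{eq:def} is thus compact and contains $0$, so a maximizer exists.

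If $v=0$, every conservative force has zero power. Equation~\eqref{eq:kl} then shows that only $f=0$ is feasible. Thus $G=0$, $\sigma^\ex=0$, and $J^\dagger=-J$, and Eqs.~\eqref{eq:zero} and \eqref{eq:kkt} hold.

If $v\ne0$, the force $f=\epsilon\St^\T v$ has power $\epsilon|v|^2$ and $H(f)=-\epsilon|v|^2+O(\epsilon^2)$. It is strictly feasible for small $\epsilon>0$, so $\sigma^\ex>0$. A maximizer cannot have $H<0$, since we could then scale it up. The midpoint of two distinct maximizers would be a maximizer with $H<0$ by strict convexity. Hence $G$ is unique and $H(G)=0$. Strict feasibility guarantees a Lagrange multiplier $s\ge0$ with $\St[J-s\nabla H(G)]=0$, and $v\ne0$ excludes $s=0$.

For continuity, let $\K^{(j)}\to\K$. By Eq.~\eqref{eq:bounded}, the maximizers $G^{(j)}$ are bounded, and every limit point $\tilde G$ is feasible for $\K$. If $v=0$, this gives $\tilde G=0=G$. If $v\ne0$, then $H((1-\epsilon)G)<0$ for $0<\epsilon<1$, so $(1-\epsilon)G$ is feasible for $\K^{(j)}$ at large $j$. It follows that $J^\T\tilde G\ge(1-\epsilon)J^\T G$ for every such $\epsilon$, and $\tilde G=G$ by uniqueness. By Eq.~\eqref{eq:kkt}, $s$ is also continuous wherever $v\ne0$.

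\section{Derivation of Eqs.~\eqref{eq:hierarchy} and \eqref{eq:barrier}}
\label{app:compare}

\subsection{HS decomposition}

Write $\St=\nu B$, where $B$ is the incidence matrix of the graph of complexes and $\nu_{\alpha i}$ counts species $\alpha$ in complex $i$. Let reaction $\rho$ lead from complex $\iota(\rho)$ to $\iota'(\rho)$, and put $q_i=\prod_\alpha(x_\alpha/x^{\rm st}_\alpha)^{\nu_{\alpha i}}$. Mass action gives $\K_\rho=\K^{\rm st}_\rho q_{\iota(\rho)}$.

The force $f=-\St^\T\ln(x/x^{\rm st})$ has power $\sigma^\ex_{\rm HS}$ and satisfies $e^{-f_\rho}=q_{\iota'(\rho)}/q_{\iota(\rho)}$. Therefore
\begin{equation}
H(f)=\sum_\rho\K^{\rm st}_\rho\bigl(q_{\iota'(\rho)}-q_{\iota(\rho)}\bigr)=q^\T BJ^{\rm st}.
\end{equation}
This vanishes by the complex balance condition $BJ^{\rm st}=0$, so $f$ is feasible and $\sigma^\ex_{\rm HS}\le\sigma^\ex$.

\subsection{Convex decompositions}

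Fix a conservative $f$. The fluxes $\K^0_\rho=e^{f_\rho/2}$ have force $f$, so $\mathcal{E}(\K^0)=\sigma(\K^0)$. For small $\epsilon>0$, the fluxes $\K^\epsilon=\K^0-\epsilon(\K-\K^0)$ are positive and $(1+\epsilon)\K^0=\epsilon\K+\K^\epsilon$. Convexity and $\mathcal{E}\le\sigma$ give
\begin{equation}
(1+\epsilon)\sigma(\K^0)\le\epsilon\,\mathcal{E}(\K)+\sigma(\K^\epsilon).
\end{equation}
At first order in $\epsilon$, this reads $\mathcal{E}(\K)\ge\sigma(\K^0)+\nabla\sigma(\K^0)^\T(\K-\K^0)$. The EPR is homogeneous of degree one, and $\partial\sigma/\partial\K_\rho=f_\rho+1-e^{-f_\rho}$ at $\K^0$. Hence
\begin{equation}
\mathcal{E}(\K)\ge\sum_\rho\K_\rho(f_\rho+1-e^{-f_\rho})=J^\T f-H(f).
\end{equation}
Maximizing over $f$ proves Eq.~\eqref{eq:barrier}. The logarithmic mean $\ell_e$ is concave in the fluxes~\cite{YKDI}, so Eq.~\eqref{eq:ons} is convex, and we recover $\sigma^\ex_{\rm IG}\le\sigma^\ex_{\rm Ons}$ as a special case.

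\subsection{Hessian decomposition}

Let $\omega_e=4\sqrt{\K_e\K_{-e}}$ and $\Psi^*(f)=\sum_e\omega_e[\cosh(f_e/2)-1]$, and let $\Psi$ be the Legendre transform of $\Psi^*$. Then $\sigma=\Psi(J)+\Psi^*(F)$. Projecting both terms as in Ref.~\cite{Kob} gives, in our notation,
\begin{equation}
\sigma^\ex_{\rm Hess}=\min_{\St J'=v}\Psi(J')+\Psi^*(F)-\min_{f\in\im\St^\T}\Psi^*(F-f).
\end{equation}
For any conservative $f$, the Fenchel--Young inequality yields
\begin{equation}
\sigma^\ex_{\rm Hess}\ge J^\T f-\Psi^*(f)+\Psi^*(F)-\Psi^*(F-f).
\end{equation}
With $\xi=f/2$ and $\eta=(F-f)/2$, we have $H(f)=-\sum_e\omega_e\sinh\xi_e\sinh\eta_e$. The addition formula for $\cosh$ turns the right-hand side into
\begin{equation}
J^\T f-H(f)+\sum_e\omega_e(\cosh\xi_e-1)(\cosh\eta_e-1).
\end{equation}
The sum is nonnegative, so $\sigma^\ex_{\rm Hess}\ge\sigma^\ex_{\rm IG}$.

\section{Estimates for the ring}
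\label{app:ring}

Define $h_0(\lambda)=a(e^{-\lambda}-1)+b(e^\lambda-1)+\lambda$. From $e^z\ge1+z$, we have $h\ge h_0$ everywhere. From $e^z\le1+z+z^2$ for $|z|\le1$, we have $h\le h_0+3\lambda^2/n$ for $|\lambda|\le n$.

For the fast defect, $u=4$ and
\begin{equation}
h_0(\lambda)=5(e^{-\lambda}-1)+2b(\cosh\lambda-1)+\lambda>\lambda-5. \label{eq:h0}
\end{equation}
A feasible $\lambda$ is thus below $5$, and $\sigma^\ex<20$. Since $b\le e^{-2}<1/4$,
\begin{equation}
h(\sqrt n)\le-5(1-b)+(1-b)^2+\sqrt n+3<\sqrt n.
\end{equation}
Hence $\sigma^\ex_{\rm IG}\ge4\sqrt n-h(\sqrt n)>3\sqrt n$, which proves Eq.~\eqref{eq:gap1}.

The attached edge belongs to no cycle, so a conservative force can take any value $g$ on it. Choosing $g=0$ preserves the lower bound on $\sigma^\ex_{\rm IG}$. Let $H_{\rm p}(g)$ be the contribution of this edge to $H$, and let $\K_\pm=(N^2\pm N)/2$. Equations~\eqref{eq:sym} and \eqref{eq:kl} for this single edge, and direct minimization of $H_{\rm p}$, give
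\begin{gather}
Ng-H_{\rm p}(g)\le2N\artanh(1/N)<3,\\
-H_{\rm p}(g)\le\bigl(\sqrt{\K_+}-\sqrt{\K_-}\bigr)^2\le1.
\end{gather}
Thus $Ng-4H_{\rm p}(g)<6$. Equation~\eqref{eq:h0} gives $4\lambda-4h(\lambda)<20$. Equation~\eqref{eq:dual} with $r=4$ then yields $\sigma^\ex<26$. Finally, $\dot l=N+4$ and $A=N^2+3n+5+2b$, so $2\dot l\artanh(\dot l/A)\to2$ as $N\to\infty$ at fixed $n$.

For the slow defect, put $c=2+2b-a>a$. Using $h\ge h_0$ and $e^\lambda-1\ge\lambda$, we find
\begin{equation}
\sigma^\ex_{\rm IG}\le\max_\lambda\bigl[-c\lambda-a(e^{-\lambda}-1)\bigr]\le c\ln(c/a).
\end{equation}
The limit of this bound as $b\to0$ is below $2\ln(2/a)$.

\end{document}
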